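\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{RHP}[theorem]{RHP}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Su}{\Sigma^{\mathrm u}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Homoclinic orbits of the focusing nonlinear Schr\"odinger equation on the line and completeness of the Akhmediev breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

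\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the solutions of the cubic focusing nonlinear Schr\"odinger equation on the line that converge exponentially, and uniformly in space, to a finite-gap solution as $t\to-\infty$. No periodicity or decay in space is assumed. These solutions are global, and they are parametrized by a linear space of scalar spectral functions. We then show that such a solution returns to the background as $t\to+\infty$ if and only if its spectral function is rational. For the plane wave and for elliptic waves, the multi-breathers of Akhmediev type are therefore the only homoclinic orbits on the unstable manifold. The exponential rate at $t=-\infty$ cannot be replaced by any slower one.
\end{abstract}

\tableofcontents

\section{Introduction and outline}

We consider the cubic focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
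\ii u_t+\tfrac12u_{xx}+|u|^2u=0,\qquad x\in\R,
\end{equation}
for solutions that are bounded in $x$ and obey no other boundary condition. The plane wave $\e^{\ii t}$ is modulationally unstable: a perturbation with wavenumber $k\in(0,2)$ grows at the rate $\omega=k\sqrt{1-k^2/4}$. The Akhmediev breather \cite{AK}
\[
u(x,t)=\e^{\ii t}\left(-1+\frac{\frac12k^2\cosh\omega t+\ii\omega\sinh\omega t}{\cosh\omega t-(\omega/k)\cos kx}\right)
\]
follows one such mode through the nonlinear stage. It leaves a plane wave exponentially at $t=-\infty$ and returns to a plane wave with a different phase at $t=+\infty$. This homoclinic orbit is the basic model of Fermi--Pasta--Ulam--Tsingou recurrence in modulational instability.

Nonlinear superpositions of finitely many modes were constructed in \cite{IRS,AH}, and their analogues on elliptic waves in \cite{FLT}. With periodic boundary conditions the unstable modes are finite in number. In that setting B\"acklund--Darboux transformations describe the homoclinic orbits of unstable tori \cite{EFM,LM}, and the multi-breathers govern the recurrence of small perturbations of the plane wave \cite{GS}. On the line the unstable modes form a continuum. There, under spectral assumptions, localized perturbations of the plane wave develop an expanding oscillatory region \cite{BM}.

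Both theories depend on a boundary condition in $x$. To our knowledge, two basic questions have remained open without one. Which solutions emerge from the background? Are the multi-breathers the only ones that come back? We answer both, for the plane wave and for every other finite-gap background with a nonsingular spectral curve.

Equation \eqref{nls} is the compatibility condition of the Zakharov--Shabat pair \cite{ZS}
\begin{equation}\label{lax}
\psi_x=X_u\psi,\qquad \psi_t=T_u\psi,\qquad X_u=-\ii z\sigma_3+Q_u,\qquad T_u=zX_u+B_u,
\end{equation}
where $\sigma_j$ are the Pauli matrices and
\[
Q_u=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad B_u=\frac{\ii}{2}\sigma_3\left(\partial_xQ_u-Q_u^2\right).
\]
For a scalar function of $x$ we put $\|f\|=\sup|f|+\sup|f_x|$. A \emph{solution} on a time interval is a smooth solution of \eqref{nls} for which $\|u(t)\|$ is locally bounded. For matrix functions we write $A^\sharp(z)=\sigma_2\overline{A(\bar z)}\sigma_2$. If $\det A=1$, then $A^\sharp(z)=(A(\bar z)^\dagger)^{-1}$.

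Let $P$ be a monic real polynomial of degree $2g+2$ whose roots are simple and non-real. The \emph{finite-gap torus} $\cT$ is the set of solutions $v$ on $\R^2$ that admit a traceless matrix polynomial $R_v(x,t;z)=z^{g+1}\sigma_3+O(z^g)$, Hermitian for real $z$, such that
\begin{equation}\label{killing}
R_v^2=P(z)I,\qquad \partial_xR_v=[X_v,R_v],\qquad \partial_tR_v=[T_v,R_v].
\end{equation}
These are the theta-functional solutions attached to the curve $\Gamma:\ y^2=P(z)$, see \cite{BBEIM}. They are plane waves for $g=0$ and elliptic travelling waves for $g=1$.

Let $\infty^\pm\in\Gamma$ be the points where $y\sim\pm z^{g+1}$. Let $\alpha$ and $\beta$ be the unique real harmonic functions on $\Gamma\setminus\{\infty^\pm\}$ that are odd in $y$ and for which $\alpha-\Im z$ and $\beta-\Im z^2$ are bounded near $\infty^+$. Locally $\alpha=\Im p$ and $\beta=\Im q$, where $p$ and $q$ are the quasi-momentum and the quasi-energy normalized to have real periods. We set
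\[
\Sigma=\{z\in\C:\alpha=0\},\qquad \Omega=\{z\in\C^+:\beta\ne0\},\qquad \Su=\Sigma\cap\Omega .
\]
Thus $\Sigma$ is the Lax spectrum, and $\Su$ is its unstable part in $\C^+$. On $\Omega$ we always use the branch $y(z)$ for which $\beta>0$.

We fix $v\in\cT$. Holomorphic line bundles over $\Omega$ are trivial, so we can also fix a matrix $\Psi=(\psi^+,\psi^-)$ of \emph{Bloch solutions}: it solves \eqref{lax} for $v$, it is holomorphic in $z\in\Omega$, and
\[
R_v\psi^\pm=\pm y\psi^\pm,\qquad \det\Psi=1 .
\]

\paragraph{Statement of the results.}
The \emph{unstable manifold} of $v$ consists of the solutions that satisfy the following condition.

\begin{assumption}\label{ass}
The function $u$ is a solution on $(-\infty,t_0]$, and there are $C,\sigma>0$ such that $\|u(t)-v(t)\|\le C\e^{\sigma t}$ for $t\le t_0$.
\end{assumption}

Let $K\subset\Su$ be compact, and let $K^*$ be its complex conjugate. A \emph{contour for $K$} is a finite union $\gamma$ of smooth, positively oriented Jordan curves whose closed interiors are disjoint subsets of $\Omega$, and such that the union $\Delta$ of the open interiors contains $K$. Near the closure of $\Delta$ we can choose single-valued branches of $p$ and $q$. If $h$ is holomorphic in a neighbourhood of $K$ with $K$ removed, its \emph{singular part} is
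\[
[h](z)=\frac1{2\pi\ii}\oint_\gamma\frac{h(w)}{z-w}\,\dd w,
\]
where $\gamma$ is close to $K$ and leaves $z$ outside. The function $[h]$ is holomorphic off $K$ and vanishes at $\infty$, and $h-[h]$ extends holomorphically across $K$.

The space of spectral data $\cC$ consists of the functions $c$ with the following two properties, for some compact $K\subset\Su$:
\begin{itemize}
\item $c$ is holomorphic in $\C\setminus K$ and vanishes at $\infty$;
\item the family $[c\,\e^{-2\ii px}]$, $x\in\R$, is uniformly bounded on compact subsets of $\C\setminus K$.
\end{itemize}
We identify functions that agree near $\infty$. The second property does not depend on the branch of $p$ and persists when $K$ is enlarged, so $\cC$ is a linear space. Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

\begin{RHP}\label{rhp}
Given $c\in\cC$, the Riemann--Hilbert problem asks for a $2\times2$ matrix $J(x,t;z)$ such that:
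\begin{enumerate}
\item $J$ is holomorphic in $\C\setminus(K\cup K^*)$, and $J=I+J_1z^{-1}+J_2z^{-2}+\cdots$ as $z\to\infty$;
\item $J^\sharp=J$;
\item $M=J\Psi(I-cE)$ extends holomorphically to $\Omega$.
\end{enumerate}
\end{RHP}

The first two theorems show that this problem identifies the unstable manifold with $\cC$.

\begin{theorem}[Direct problem]\label{thm:direct}
Let $u$ satisfy Assumption~\ref{ass}. There is exactly one $c\in\cC$ for which RHP~\ref{rhp} has a solution with $u=v+2\ii(J_1)_{12}$ for $t\le t_0$. The function $c$ is holomorphic off $K_\sigma=\{z\in\Su:\beta\ge\sigma/2\}$.
\end{theorem}

\begin{theorem}[Inverse problem]\label{thm:inverse}
For every $c\in\cC$, RHP~\ref{rhp} is uniquely solvable for all $(x,t)\in\R^2$. The function $u_c=v+2\ii(J_1)_{12}$ is a solution for all times, and it satisfies Assumption~\ref{ass} for every $t_0$ and every positive $\sigma<2\min_K\beta$.
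\end{theorem}

An \emph{$N$-breather} is an $N$-fold Darboux transform of an element of $\cT$ at $N$ distinct points of $\Su$, where at each point one uses a combination of the two Bloch solutions with both coefficients nonzero (see Section~\ref{s:darboux}). For the plane wave these are the $N$-mode Akhmediev breathers, with arbitrary and possibly incommensurate wavenumbers. Our main result is the following.

\begin{theorem}[Homoclinic orbits]\label{thm:main}
Let $u=u_c$ with $c\in\cC$. The following are equivalent.
\begin{enumerate}
\item[(a)] The solution returns to $\cT$ at the point $x=0$. That is, every sequence $t_n\to+\infty$ has a subsequence along which $(u,u_x)(0,t_n+t)\to(w,w_x)(0,t)$, locally uniformly in $t$, for some $w\in\cT$.
\item[(b)] The function $c$ is rational.
\item[(c)] There are $v^+\in\cT$ and $C,\sigma'>0$ such that $\|u(t)-v^+(t)\|\le C\e^{-\sigma't}$ for $t\ge0$.
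\end{enumerate}
A rational function vanishing at $\infty$ belongs to $\cC$ if and only if each pole $z_j$ lies in $\Su$ and has order at most that of the zero of $p-p(z_j)$ at $z_j$. For $g\le1$ all the poles are simple. If $c$ is rational with $N$ poles, all simple, then $u$ is an $N$-breather.

Finally, if (a)--(c) hold and $u\ne v$, then there is no $t$ for which $u(x,t)-v(x,t)\to0$ as $x\to+\infty$ or as $x\to-\infty$.
\end{theorem}

For the plane wave the parametrization is explicit. Let $\mathcal B$ be the space of bounded functions $f(x)=\langle\mu,\e^{-\ii kx}\rangle$, where $\mu$ is a distribution in $k$ with compact support in $(0,2)$.

\begin{corollary}[Completeness of the Akhmediev breathers]\label{cor:plane}
There is a bijection $f\mapsto u$ from $\mathcal B$ onto the unstable manifold of $\e^{\ii t}$ such that, as $t\to-\infty$,
\begin{equation}\label{seed}
\e^{-\ii t}u=1+\langle\mu,\e^{-\ii kx+\omega t}\rangle+\overline{\left\langle\mu,(\tfrac12k^2-1-\ii\omega)\e^{-\ii kx+\omega t}\right\rangle}+O(\e^{2\sigma t})
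\end{equation}
for every $\sigma<\min_{\operatorname{supp}\mu}\omega$. One has $\e^{-\ii t}u(0,t)\to\e^{\ii\vartheta}$ and $u_x(0,t)\to0$ as $t\to+\infty$, for some real $\vartheta$, if and only if $f$ is a finite sum of exponentials. In that case $u$ is the plane wave or a multi-mode Akhmediev breather.

If $0\ne\mu\in C_c^\infty(0,2)$, then $u-\e^{\ii t}$ decays faster than every power of $|x|$, and $u$ does not return.
\end{corollary}

No rate is assumed at $t=+\infty$. The rate at $t=-\infty$ is optimal.

\begin{proposition}\label{prop:sharp}
Let $\rho>0$ be continuous on $(-\infty,0]$, with $\rho(t)\to0$ and $|t|^{-1}\log\rho(t)\to0$ as $t\to-\infty$. There is a solution $u$ on $\R^2$ that is neither a plane wave nor a multi-mode Akhmediev breather, and for which
\[
\|u(t)-\e^{\ii t}\|\le\rho(t)\quad(t\le0),\qquad \|u(t)-\e^{\ii t+\ii\vartheta}\|\to0\quad(t\to+\infty).
\]
\end{proposition}

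We do not classify solutions that converge more slowly than exponentially, such as the Peregrine solution \cite{Per}. Nor do we compute the long-time behaviour of the solutions that do not return.

Several tools come from earlier work. Jost solutions relative to elliptic waves with different phases at $x=\pm\infty$ are constructed in \cite{GJZZ}; our comparison with the background is made in time. Poles are traded for jumps on loops, and then condensed, in the soliton gas constructions of \cite{GGJM,GJZZ}. A loop around all spectral singularities is used in \cite{BMil}. Reversing the triangularity of a residue condition is a device from \cite{DKKZ}, and solvability rests on the vanishing lemma of \cite{Zhou}. The main new steps are a Jost matrix at $t=-\infty$ that is singular only on a compact part of $\Su$ and its conjugate (Section~\ref{s:direct}), and the analytic continuation argument of Section~\ref{s:rigid}.

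Section~\ref{s:background} collects facts about the background. Sections~\ref{s:direct} and~\ref{s:inverse} solve the direct and inverse problems. Section~\ref{s:homoclinic} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:plane}. The Appendix contains two technical estimates and the proof of Proposition~\ref{prop:sharp}.

\section{Finite-gap background}\label{s:background}

\begin{lemma}\label{lem:sigma}
The functions $|\alpha|$ and $|\beta|$ are continuous and subharmonic in $z\in\C$, and they vanish on $\R$ and at the roots of $P$. For large $|z|$ we have $|\alpha|\ge\frac12|\Im z|$. Every compact subset of $\Sigma$ has connected complement.
\end{lemma}

\begin{proof}
By uniqueness, $\alpha$ and $\beta$ are odd under $(z,y)\mapsto(\bar z,\bar y)$, so they vanish over $\R$. They vanish at the branch points because they are odd in $y$. Away from the branch points they are harmonic in $z$, and subharmonicity of their moduli follows. Near $\infty^+$ we have $\alpha=\Im(z+a_0+a_1z^{-1}+\cdots)$ with real $a_j$, which gives the lower bound. If the complement of a compact subset of $\Sigma$ had a bounded component, then $\alpha$ would vanish there by the maximum principle. This is impossible, since $\alpha$ is harmonic and not identically zero.
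\end{proof}

It follows that $K_\sigma$ is compact. By plane topology, every neighbourhood of a compact $K\subset\Su$ contains a contour for $K$ together with its interior, and $\Omega'\setminus K$ is connected for every component $\Omega'$ of $\Omega$.

The next lemma is a form of the standard bounds on the Baker--Akhiezer function. A proof is included in Appendix~\ref{a:bloch}.

\begin{lemma}\label{lem:bloch}
The functions $w\in\cT$ and the coefficients of $R_w$ are uniformly bounded, as are their derivatives of each order. There is a constant $C$, depending only on $P$, with the following property. If $\psi$ solves \eqref{lax} for $w\in\cT$ and $R_w\psi=y\psi$, then
\begin{equation}\label{bloch}
C^{-1}|\psi(0,0)|\le \e^{-\alpha x-\beta t}|\psi(x,t)|\le C|\psi(0,0)|,
\end{equation}
where $\alpha$ and $\beta$ are evaluated at $(z,y)$.
\end{lemma}

Recall that an equation $\psi'=A(s)\psi$ with propagator $U$ has an \emph{exponential dichotomy}, with constant $L$ and rate $a>0$, if there are invariant projections $\Pi(s)$ such that
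\[
|U(s,s')\Pi(s')|\le L\e^{-a(s-s')}\quad (s\ge s'),\qquad |U(s,s')(I-\Pi(s'))|\le L\e^{-a(s'-s)}\quad (s\le s').
\]
We use two standard facts \cite[Lectures 2 and 4]{Cop}.

\begin{lemma}\label{lem:ed}
\begin{enumerate}
\item[(i)] A dichotomy on $\R$ or on $[0,\infty)$ persists under a perturbation $A_1$ if $a^{-1}\sup|A_1|$ is small in terms of $L$. The projections change by at most $C(L)a^{-1}\sup|A_1|$. If $A_1$ depends holomorphically on a parameter, then so does the stable subspace, and on $\R$ so do the projections.
\item[(ii)] Let $A$ be bounded on $[0,\infty)$. Suppose that for some $h,s_0>0$ every solution satisfies $|\psi(s)|\le\frac12\sup_{|s'-s|\le h}|\psi(s')|$ for all $s\ge s_0$. Then the equation has a dichotomy on $[0,\infty)$.
\end{enumerate}
\end{lemma}

The holomorphic dependence in (i) holds because the perturbed decaying solutions are given by a convergent Neumann series.

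Put $\Pi_v^\pm=\frac12(I\pm R_v/y)$. By Lemma~\ref{lem:bloch}, for $z\notin\Sigma$ the $x$-equation of $v$ has a dichotomy on $\R$ with these projections and with rate $|\alpha|$. Let $U_v(t,s)$ be the propagator of the $t$-equation at a fixed $x$. The same lemma gives, for $y\neq0$,
\begin{equation}\label{Uv}
|U_v(t,s)\Pi_v^\pm(s)|\le C\e^{\pm\beta(t-s)},\qquad s,t\in\R .
\end{equation}
The constants in both statements are uniform in $x$, locally uniform in $z$, and uniform for large $|z|$.

We say that $J$ \emph{intertwines} $v$ and $u$ if
\begin{equation}\label{inter}
J_x=X_uJ-JX_v,\qquad J_t=T_uJ-JT_v .
\end{equation}

\begin{lemma}\label{lem:exp}
Let $u,v$ be any smooth functions, and let $J=J_0+J_1z^{-1}+\cdots$ satisfy the first equation in \eqref{inter}. Then $J_0$ is diagonal and independent of $x$, and
\begin{equation}\label{exp}
\begin{gathered}
Q_uJ_0-J_0Q_v=\ii[\sigma_3,J_1],\\
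\partial_xJ_1=-\ii[\sigma_3,J_2]+Q_uJ_1-J_1Q_v=J_0B_v-B_uJ_0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Comparing the coefficients of $z$, $1$ and $z^{-1}$ gives everything except the last equality. The off-diagonal part of $J_1$ is $-\frac\ii2\sigma_3(Q_uJ_0-J_0Q_v)$. Differentiating it gives the off-diagonal part of the last equality. Inserting it in $Q_uJ_1-J_1Q_v$ gives the diagonal part, which is $\frac\ii2\sigma_3(Q_u^2-Q_v^2)J_0$.
\end{proof}

When $J_0=I$, formula \eqref{exp} gives $u-v=2\ii(J_1)_{12}$. It also expresses $(u-v)_x$ through $J_1$, $J_2$, $u$ and $v$, without derivatives.

\section{Perturbative argument at \texorpdfstring{$t=-\infty$}{large negative times}}\label{s:direct}

In this section $u$ satisfies Assumption~\ref{ass}, $K=K_\sigma$, and $\delta(t)=\|u(t)-v(t)\|$. Note that $|T_u-T_v|\le C(1+|z|)\delta(t)$.

\subsection{The Jost matrix}

\begin{lemma}\label{lem:unique}
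For a fixed $z\notin\Sigma$ there is at most one solution of \eqref{inter} that tends to $I$, uniformly in $x$, as $t\to-\infty$.
\end{lemma}

\begin{proof}
Let $J$ and $\tilde J$ be two such solutions. Their determinants are constant, hence equal to $1$. The matrix $H=J^{-1}\tilde J-I$ maps solutions of \eqref{lax} for $v$ to solutions. For very negative $t$ it is bounded in $x$, so it preserves the two lines of solutions that decay as $x\to\pm\infty$. It acts on each line by a constant. Both constants are zero, because $H\to0$ as $t\to-\infty$.
\end{proof}

\begin{proposition}\label{prop:jost}
There is a solution $J$ of \eqref{inter}, holomorphic in $z\in\C\setminus(K\cup K^*)$, such that
\begin{equation}\label{Jbound}
J=I+O(\e^{\sigma t})
\end{equation}
uniformly for $x\in\R$ and $t\le t_0$, and locally uniformly in $z$. It satisfies conditions 1 and 2 of RHP~\ref{rhp}, and $u=v+2\ii(J_1)_{12}$.
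\end{proposition}

\begin{proof}
The set $\C\setminus(K\cup K^*)$ is the union of the open sets $\C\setminus\Sigma$ and $\{|\beta|<\sigma/2\}$. We construct $J$ on each of them. Let $\Phi_u$ and $\Phi_v$ be the fundamental matrices of \eqref{lax} that equal $I$ at $(0,t_0)$.

\emph{Case A: $z\notin\Sigma$.} By Lemma~\ref{lem:ed}(i), for very negative $t$ the $x$-equation of $u$ has a dichotomy on $\R$. Its projections $\Pi_u^\pm$ are holomorphic in $z$, and $|\Pi_u^\pm-\Pi_v^\pm|\le C\delta(t)$. The propagator $U_u(t,s)$ and its inverse are bounded in $x$, and $U_u(t,s)$ maps solutions of the $x$-equation at time $s$ to solutions at time $t$. Hence the dichotomy exists for all $t\le t_0$, and $\Phi_u^{-1}\Pi_u^\pm\Phi_u$ does not depend on $(x,t)$.

A solution $\psi$ in the range of $\Pi^\pm_u$ satisfies $\partial_t\log|\psi|=\Re\langle T_ue_u,e_u\rangle$, where $e_u$ is a unit vector in that range. The same holds for $v$. For very negative $t$,
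\begin{equation}\label{kappa}
|\langle T_ue_u,e_u\rangle-\langle T_ve_v,e_v\rangle|\le\kappa(z)\delta(t),
\end{equation}
with $\kappa$ locally bounded. Since $\delta$ is integrable, \eqref{Uv} also holds for $u$ when $s,t\le t_0$.

Set $F(x,t)=\sum_\pm\Phi_u^{-1}\Pi_u^\pm\Pi_v^\pm\Phi_v$. Then
\[
F_t=\sum_\pm\Phi_u^{-1}\Pi_u^\pm(T_v-T_u)\Pi_v^\pm\Phi_v,\qquad F_x=\sum_\pm\Phi_u^{-1}\Pi_u^\pm(X_v-X_u)\Pi_v^\pm\Phi_v .
\]
In each term the growth factors $\e^{\mp\beta t}$ and $\e^{\pm\beta t}$ cancel. Both derivatives are therefore $O(\e^{\sigma t})$, locally uniformly in $x$. Thus $F$ has a limit $F_\infty(z)$ as $t\to-\infty$, and the limit does not depend on $x$. The matrix $J=\Phi_uF_\infty\Phi_v^{-1}$ solves \eqref{inter}, and
\begin{equation}\label{Jformula}
J=\sum_\pm\left(\Pi_u^\pm\Pi_v^\pm+\int_{-\infty}^tU_u(t,s)\left(\Pi_u^\pm(T_u-T_v)\Pi_v^\pm\right)(s)\,U_v(s,t)\,\dd s\right).
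\end{equation}
This formula gives \eqref{Jbound} and holomorphy in $z$.

\emph{Case B: $|\beta(z)|<\sigma/2$.} Take a small closed disc around $z$ on which $|\beta|\le\beta_0<\sigma/2$, with no root of $P$ on its boundary. By \eqref{Uv} and the maximum principle, $|U_v(t,s)|\le C\e^{\beta_0|t-s|}$ on the disc. By Gronwall's inequality, $U_u$ satisfies the same bound for $s,t\le t_0$. We repeat the construction with $F=\Phi_u^{-1}\Phi_v$, whose derivatives are $O(\e^{(\sigma-2\beta_0)t})$. It gives
\begin{equation}\label{JformulaB}
J=I+\int_{-\infty}^tU_u(t,s)(T_u-T_v)(s)U_v(s,t)\,\dd s,
\end{equation}
and \eqref{Jbound} follows again.

By Lemma~\ref{lem:unique} the two constructions agree where both apply. Since $X^\sharp=X$ and $T^\sharp=T$, the same lemma gives $J^\sharp=J$. As $\det J=1$, the matrix $J$ is unitary on $\R$.

We show in Appendix~\ref{a:infinity} that $J=O(|z|)$ as $z\to\infty$. Being bounded on $\R$, the matrix $J$ is then holomorphic at $\infty$. Let $J_0=J(\infty)$. The constant term of the identity $J_t-zJ_x=B_uJ-JB_v$, together with \eqref{exp}, gives $\partial_tJ_0=0$. Averaging \eqref{Jbound} over a large circle and letting $t\to-\infty$ gives $J_0=I$. The formula for $u$ now follows from \eqref{exp}.
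\end{proof}

\subsection{Spectral data}

\begin{proposition}\label{prop:data}
There is $c\in\cC$, holomorphic off $K$, such that $J\Psi(I-cE)$ extends holomorphically to $\Omega$.
\end{proposition}

\begin{proof}
For $z\in\Omega$, the bound \eqref{Uv} and Gronwall's inequality give $|U_u(t,s)|\le C\e^{\beta|t-s|}$. Hence the limit
\[
\varphi=\lim_{s\to-\infty}U_u(t,s)\psi^+(s)=\psi^++\int_{-\infty}^tU_u(t,s)(T_u-T_v)\psi^+(s)\,\dd s
\]
exists and is holomorphic in $\Omega$. Locally uniformly in $z$,
\begin{equation}\label{phi}
|\varphi-\psi^+|\le C\e^{\sigma t}\e^{\alpha x+\beta t}.
\end{equation}
For $z\notin K$ we let $s\to-\infty$ in $(J\psi^+)(t)=U_u(t,s)J(s)\psi^+(s)$ and use \eqref{Jbound}. This gives $J\psi^+=\varphi$. By continuity, $\varphi$ solves \eqref{lax} for $u$ at every $z\in\Omega$.

Take a contour for $K$ with interior $\Delta$. By \eqref{bloch} and \eqref{phi} there is a time $t_1$ at which $d=\det(\varphi,\psi^-)$ satisfies $|d-1|\le\frac12$ for all $x\in\R$ and $z\in\Delta$. Let $\chi$ be the solution of \eqref{lax} for $u$ that equals $\psi^-/d$ at $(0,t_1)$. It is holomorphic in $\Delta$, and $\det(\varphi,\chi)=1=\det(\varphi,J\psi^-)$. Therefore $J\psi^-=\chi+c_0\varphi$, where $c_0$ is holomorphic in $\Delta\setminus K$ and independent of $(x,t)$. Put $c=[c_0]$ and absorb $(c_0-c)\varphi$ into $\chi$. Then
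\begin{equation}\label{cols}
J\psi^+=\varphi,\qquad J\psi^-=\chi+c\varphi,\qquad J\Psi(I-cE)=(\varphi,\chi).
\end{equation}

It remains to show that $c\in\cC$. At $t=t_1$ the function $\det(J\psi^-,\psi^-)/d-c$ is holomorphic in $\Delta$. Thus
\[
[c\,\e^{-2\ii px}]=\left[\e^{-2\ii px}\det(J\psi^-,\psi^-)/d\right].
\]
We have $|\e^{-2\ii px}|=\e^{2\alpha x}$ and $|\psi^-|\le C\e^{-\alpha x}$. By \eqref{Jbound}, the function in the last bracket is bounded uniformly in $x$ on each contour in $\Delta\setminus K$.
\end{proof}

This proves Theorem~\ref{thm:direct} except for the uniqueness of $c$, which is shown in Section~\ref{s:proofinv}.

\section{The inverse problem}\label{s:inverse}

\subsection{A Riemann--Hilbert problem on loops}

Fix a contour $\gamma$ with interior $\Delta$, and a thin neighbourhood $\mathcal N$ of $\gamma$.

\begin{lemma}\label{lem:loop}
Let $V$ be holomorphic in $\mathcal N$ with $\det V=1$. There is a unique matrix $J$, holomorphic on the complement of $\Delta\cup\Delta^*$ with $J(\infty)=I$, such that $JV$ extends holomorphically to $\Delta$ and $JV^\sharp$ extends holomorphically to $\Delta^*$. It satisfies $\det J=1$ and $J^\sharp=J$, and it depends smoothly on $V$.

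On each family of such $V$ that is uniformly bounded in $\mathcal N$, the map $V\mapsto J$ is bounded and Lipschitz. Here $J$ is measured in the supremum norm over any closed set lying strictly outside $\gamma\cup\gamma^*$.
\end{lemma}

\begin{proof}
The problem is equivalent to a singular integral equation in $L^2(\gamma\cup\gamma^*)$. The operator of this equation is real-affine in $V$, and it is Fredholm of index zero because $\det V=1$ \cite{Zhou}. Solutions continue analytically across the contour, since $V$ is analytic.

An element of the kernel gives a solution $J$ with $J(\infty)=0$. Since $V(z)V^\sharp(\bar z)^\dagger=I$, the function $J(z)J(\bar z)^\dagger$ extends to an entire function that vanishes at $\infty$. It is therefore zero, so $J=0$ on $\R$ and hence everywhere. Thus the operator is invertible, and $J$ depends smoothly on $V$. Liouville's theorem gives $\det J=1$, and uniqueness gives $J^\sharp=J$.

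By Montel's theorem a bounded family of $V$ is precompact in $C(\gamma)$, and its limit points satisfy the same hypotheses. The inverse operators are therefore uniformly bounded on the family. The Lipschitz estimate follows from the resolvent identity.
\end{proof}

Note that $J$ does not change when $V$ is multiplied on the right by a matrix of determinant one that is holomorphic in $\Delta\cup\mathcal N$.

\begin{lemma}\label{lem:dress}
Let $S(z)$ be holomorphic in $\mathcal N$ with $\det S=1$, and let $J(x,t;z)$ correspond to $V=\Psi(x,t;z)S(z)$. Then $u=v+2\ii(J_1)_{12}$ is smooth and satisfies \eqref{nls} on $\R^2$, and $J$ intertwines $v$ and $u$.
\end{lemma}

\begin{proof}
The matrix $M=J\Psi S$ is holomorphic in $\Delta$ and has determinant one. The functions
\[
\tilde X=J_xJ^{-1}+JX_vJ^{-1},\qquad \tilde T=J_tJ^{-1}+JT_vJ^{-1}
\]
continue into $\Delta$ as $M_xM^{-1}$ and $M_tM^{-1}$, and into $\Delta^*$ by symmetry. So they are entire. Expanding at $\infty$ gives $\tilde X=X_v+\ii[\sigma_3,J_1]=X_u$ and $\tilde T-z\tilde X=B_v-\partial_xJ_1$. The last expression equals $B_u$ by \eqref{exp}. Hence \eqref{inter} holds, and its compatibility condition is \eqref{nls} for $u$.
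\end{proof}

\subsection{Proof of Theorems~\ref{thm:direct} and~\ref{thm:inverse}}\label{s:proofinv}

Let $c\in\cC$, and let $\gamma$ be a contour for $K$. RHP~\ref{rhp} is equivalent to the problem of Lemma~\ref{lem:loop} with $V=\Psi(I-cE)$: one continues $J$ into $\Delta\setminus K$ by $J=M(I+cE)\Psi^{-1}$. It is therefore uniquely solvable, and $u_c$ satisfies \eqref{nls} by Lemma~\ref{lem:dress}.

To obtain bounds that are uniform in $x$, put $\theta=px+qt$ and $\tilde\Psi=\Psi\e^{\ii\theta\sigma_3}$. By \eqref{bloch}, $\tilde\Psi$ is bounded in $\Delta\cup\mathcal N$, uniformly in $(x,t)$. After multiplication on the right by holomorphic factors we can take
\begin{equation}\label{Vred}
V=\tilde\Psi(I-c_{x,t}E),\qquad c_{x,t}=[c\,\e^{-2\ii\theta}]=\left[[c\,\e^{-2\ii px}]\,\e^{-2\ii qt}\right].
\end{equation}
Compute the outer bracket on a contour close to $K$, and use $|\e^{-2\ii qt}|=\e^{2\beta t}$. This gives $c_{x,t}=O(\e^{\sigma t})$ in $\mathcal N$, uniformly for $x\in\R$ and $t\le t_0$, whenever $\sigma<2\min_K\beta$. The choice $V=\tilde\Psi$ corresponds to $J=I$. The Lipschitz estimate therefore gives $J=I+O(\e^{\sigma t})$ outside the contours. In particular $J_1$ and $J_2$ are $O(\e^{\sigma t})$, and Theorem~\ref{thm:inverse} follows from \eqref{exp}.

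By Lemma~\ref{lem:unique} and analytic continuation, $J$ is the Jost matrix of $u_c$. Suppose that $u_c=u_{c'}$ for $t\le t_0$. Then the two problems have the same solution $J$, so $I+(c-c')E=M^{-1}M'$ is holomorphic in $\Omega$. Hence $c-c'$ is entire and vanishes at $\infty$, so $c=c'$. This completes the proof of Theorem~\ref{thm:direct}. \qed

\medskip
We also record the leading term. The matrix $J-I$ is the sum of its singular parts at $K$ and at $K^*$. By \eqref{Vred} the first of these is
\[
[Jc_{x,t}\tilde\Psi E\tilde\Psi^{-1}]=[c\,\Psi E\Psi^{-1}]+O(\e^{2\sigma t}),
\]
and the second is obtained from it by applying $\sharp$. Since $\Psi E\Psi^{-1}=\psi^+(-\psi_2^+,\psi_1^+)$, we obtain
\begin{equation}\label{leading}
u_c=v+\frac1\pi\oint_\gamma c\,(\psi_1^+)^2\dd z-\overline{\frac1\pi\oint_\gamma c\,(\psi_2^+)^2\dd z}+O(\e^{2\sigma t}).
\end{equation}

\section{Homoclinic orbits and breathers}\label{s:homoclinic}

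In Sections~\ref{s:rigid}--\ref{s:local} we prove Theorem~\ref{thm:main}. We write $u=u_c$ and $M=(\varphi,\chi)$, as in \eqref{cols}. The set $\cT$ is invariant under time translation, and it is compact in $C^\infty(\R^2)$ by Lemma~\ref{lem:bloch}. Hence (c) implies (a).

\subsection{Return forces rational spectral data}\label{s:rigid}

Assume (a). Then $u(0,t)$ and $u_x(0,t)$ are bounded for $t\ge0$. Throughout this subsection $x=0$.

Fix $z\in\Omega$. Decompose a solution of the $t$-equation of $w\in\cT$ into its two Bloch components and use \eqref{bloch}. This gives $h>0$, independent of $w$ and of the solution, such that
\[
|\psi(0)|\le\tfrac14\max(|\psi(h)|,|\psi(-h)|).
\]
By (a) and continuous dependence on the coefficients, the $t$-equation of $u$ satisfies the hypothesis of Lemma~\ref{lem:ed}(ii). So it has a dichotomy on $[0,\infty)$. Since $T_u$ is traceless, the values at $t=0$ of the decaying solutions form a line $\ell(z)$. By Lemma~\ref{lem:ed}(i), this line is holomorphic in all of $\Omega$, including the points of $K$.

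We claim that
\begin{equation}\label{claim}
(J\psi^-)(0,0;z)\in\ell(z),\qquad z\in\Omega\setminus K .
\end{equation}
Take a circle $|z|=r$ that encloses $K$. On this circle \eqref{inter} gives $|J(0,t;z)|\le C\e^{At}$ for $t\ge0$, with some $A>0$. Since $J$ is holomorphic at $\infty$, the maximum principle gives the same bound for all $|z|\ge r$. By \eqref{bloch},
\[
|(J\psi^-)(0,t;z)|\le C(z)\e^{(A-\beta)t}.
\]
Thus \eqref{claim} holds wherever $|z|>r$ and $\beta>A$.

Let $\Omega'$ be a component of $\Omega$. The function that equals $\beta$ in $\Omega'$ and $0$ elsewhere is subharmonic in $\C$ and is not constant. It is therefore unbounded. Hence \eqref{claim} holds on a nonempty open subset of $\Omega'\setminus K$. The set $\Omega'\setminus K$ is connected, so the identity theorem proves the claim.

On a small disc around a point of $K$, let $\eta(z)$ be a holomorphic vector that spans $\ell(z)$. By \eqref{cols} and \eqref{claim}, off $K$ we have
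\[
\det(\chi,\eta)+c\det(\varphi,\eta)=0 .
\]
If $\det(\varphi,\eta)$ vanished identically, then so would $\det(\chi,\eta)$. This is impossible, because $\det(\varphi,\chi)=1$. Thus $c=-\det(\chi,\eta)/\det(\varphi,\eta)$ is meromorphic in the disc. It follows that $c$ is meromorphic on the Riemann sphere, which is (b).

\subsection{Orders of the poles}

Let $c$ be rational, with $c(\infty)=0$ and with poles $z_j\in\Su$ of orders $n_j$. The functions $[c\,\e^{-2\ii px}]$ lie in a fixed finite-dimensional space. So $c\in\cC$ if and only if their Laurent coefficients are bounded in $x$. Put $\zeta=z-z_j$ and $n=n_j$, and write
\[
c=a\zeta^{-n}+\cdots,\qquad p-p(z_j)=a'\zeta^m+\cdots,\qquad aa'\ne0 .
\]
The number $p(z_j)$ is real. If $n\le m$, then $c\,\e^{-2\ii px}$ has the same principal part as $c\,\e^{-2\ii p(z_j)x}$, and this is bounded in $x$. If $n>m$, the coefficient of $\zeta^{m-n}$ is $\e^{-2\ii p(z_j)x}(\mathrm{const}-2\ii aa'x)$, which is unbounded. This proves the stated criterion.

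The function $yp'$ is a real polynomial of degree $g+1$. For $g=0$ it has no zero in $\C^+$. Let $g=1$, and suppose that it vanishes at $z_0\in\Su$. Its zeros are then $z_0$ and $\bar z_0$. Since $p'\ne0$ on $\R$, the set $\Sigma$ coincides with $\R$ in a neighbourhood of $\R$. Hence $\Sigma\cap\C^+$ is a compact finite graph, and it has no cycles by Lemma~\ref{lem:sigma}. The vertex $z_0$ has valence four, so the graph has at least four endpoints. But an endpoint must be a root of $P$, and there are only two roots in $\C^+$. Thus all poles are simple when $g\le1$.

\subsection{Rational spectral data give homoclinic orbits}

Assume (b), with $c\ne0$. Let $\gamma$ consist of circles around the poles, so small that $c$ has no zeros in the closed discs. In the disc around $z_j$ put
\[
\tilde c=c\,\e^{-2\ii(p(z_j)x+qt)} .
\]
By the previous subsection, $\tilde c-c_{x,t}$ is holomorphic in this disc, so we may replace $c_{x,t}$ by $\tilde c$ in \eqref{Vred}. We now reverse the triangularity by means of the identity
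\[
\begin{pmatrix}1&-\tilde c\\0&1\end{pmatrix}
\begin{pmatrix}0&\tilde c\zeta^n\\-(\tilde c\zeta^n)^{-1}&\zeta^n\end{pmatrix}
=\begin{pmatrix}1&0\\-\tilde c^{-1}&1\end{pmatrix}\zeta^{-n\sigma_3}.
\]
The second factor on the left is holomorphic in the disc and has determinant one. So $J$ corresponds to
\[
V=\tilde\Psi\,(I-\tilde c^{-1}E^T)\,\zeta^{-n\sigma_3}.
\]
Since $\beta>0$ in the closed discs, there is $\sigma'>0$ such that $\tilde c^{-1}=O(\e^{-\sigma't})$ near $\gamma$, uniformly for $x\in\R$ and $t\ge0$.

Let $J^+$ correspond to $V^+=\tilde\Psi\zeta^{-n\sigma_3}$. By Lemma~\ref{lem:dress} with $S=\zeta^{-n\sigma_3}$, it intertwines $v$ and a function $v^+$ that satisfies \eqref{nls}. The matrices $V$ and $V^+$ are uniformly bounded, and $V-V^+=O(\e^{-\sigma't})$. Lemma~\ref{lem:loop} and \eqref{exp} give $\|u(t)-v^+(t)\|\le C\e^{-\sigma't}$.

To see that $v^+\in\cT$, put $R^+=J^+R_v(J^+)^{-1}$. The matrix $M^+=J^+\Psi S$ is holomorphic in $\Delta$ with determinant one. Since $S$ is diagonal, $R^+=yM^+\sigma_3(M^+)^{-1}$ there. So $R^+$ is holomorphic in $\Delta$. Since $R^+(\bar z)^\dagger=R^+(z)$, it is entire. It is therefore a polynomial with leading term $z^{g+1}\sigma_3$, and it satisfies \eqref{killing} for $v^+$. This proves (c).

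\subsection{Identification with the breathers}\label{s:darboux}

We recall the classical Darboux transformation \cite{MS}. Let $w$ be a solution, let $z_1,\dots,z_N\in\C^+$ be distinct, and let $\xi_j\ne0$ solve \eqref{lax} for $w$ at $z_j$. Put $b(z)=\prod_j(z-z_j)/(z-\bar z_j)$. There is a unique rational matrix $D=I+D_1z^{-1}+\cdots$, holomorphic in $\C^+$, such that
\[
D(z)D(\bar z)^\dagger=I,\qquad \det D=b,\qquad D(z_j)\xi_j=0 .
\]
It intertwines $w$ and its Darboux transform $w+2\ii(D_1)_{12}$.

Let $c$ have simple poles at $z_1,\dots,z_N$. Let $D$ be the Darboux matrix of $v$ with $\xi_j=\psi^+(z_j)$, and let $w$ be the resulting solution. The matrix
\[
\hat\Psi=(\hat\psi^+,\hat\psi^-)=D\Psi\operatorname{diag}(b^{-1},1)
\]
is holomorphic in $\Omega$ and has determinant one. As above, $DR_vD^{-1}=y\hat\Psi\sigma_3\hat\Psi^{-1}$ is a polynomial. So $w\in\cT$, and $\hat\psi^\pm$ are its Bloch solutions.

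Let $\hat D$ be the Darboux matrix of $w$ with $\xi_j=(\hat\psi^--cb\,\hat\psi^+)(z_j)$. Since $(cb)(z_j)\ne0$, it produces an $N$-breather. The matrix $J=b^{-1}\hat DD$ satisfies conditions 1 and 2 of RHP~\ref{rhp}. Moreover
\[
J\Psi(I-cE)=\left(\hat D\hat\psi^+,\ b^{-1}\hat D(\hat\psi^--cb\,\hat\psi^+)\right)
\]
is holomorphic in $\Omega$. Hence this breather is $u_c$.

\subsection{Absence of localized homoclinic orbits}\label{s:local}

Let $c\ne0$ be rational. Suppose that at some time $t$ we have $u-v\to0$ as $x\to+\infty$; the other end is treated in the same way. For $z\notin\Sigma$ the matrix $J$ is bounded in $x$, so $\Pi_u^\pm=J\Pi_v^\pm J^{-1}$. The resolvent identity for the Green's kernels of $\partial_x-X_u$ and $\partial_x-X_v$ gives
\[
|\Pi_u^\pm-\Pi_v^\pm|(x)\le C\int_\R\e^{-2|\alpha||x-x'|}|u-v|(x')\,\dd x'\longrightarrow0 .
\]
Hence $JR_vJ^{-1}-R_v\to0$ for each $z\notin\Sigma$. These functions of $z$ lie in a fixed finite-dimensional space of rational functions, so their principal parts tend to zero.

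Near a pole $z_j$ we have $JR_vJ^{-1}=yM(\sigma_3-2cE)M^{-1}$. The norm of the leading Laurent coefficient is a nonzero constant times $|\varphi(x,t;z_j)|^2$. Since $\alpha(z_j)=0$, the estimates \eqref{bloch} and \eqref{phi} show that $|\varphi|$ is bounded below in $x$ at very negative times. The propagator $U_u$ and its inverse are bounded in $x$, so the same is true at time $t$. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The unstable manifold as a breather gas}

Although only rational spectral data give returning solutions, every solution on the unstable manifold is a limit of returning ones.

\begin{proposition}
Every $u_c$, $c\in\cC$, is a limit of $N$-breathers, locally uniformly on $\R^2$.
\end{proposition}

\begin{proof}
Take a contour for $K$ whose closed interior lies in $\Delta$, away from the closure of $\mathcal N$. We may assume that each component of its interior $\Delta'$ meets $K$. Consider a measure on the closure of $\mathcal N$ that annihilates $1/(z-w)$ for all $w\in\Sigma\cap\Delta'$. The zero set of a harmonic function has no isolated points, so the Cauchy transform of the measure vanishes in all of $\Delta'$. The measure therefore annihilates $c=[c]$.

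By the Hahn--Banach theorem, $c$ is a uniform limit in $\mathcal N$ of rational functions that vanish at $\infty$ and have simple poles in $\Su$. The result follows from Lemma~\ref{lem:loop} and Section~\ref{s:darboux}.
\end{proof}

\subsection{The plane wave}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
For $v=\e^{\ii t}$ we have $P=z^2+1$, $R_v=\ii X_v$, $p=y$ and $q=zy$. Thus
\[
\cT=\{\e^{\ii t+\ii\vartheta}:\vartheta\in\R\},\qquad \Omega=\C^+\setminus[\ii,\ii\infty),\qquad \Su=(0,\ii).
\]
The map $k=2y(z)$ is conformal in $\Omega$ and sends $\Su$ onto $(0,2)$. We denote its inverse by $z(k)$, and we take
\[
\psi^+=\e^{-\ii y(x+zt)}\,\e^{\ii t\sigma_3/2}\begin{pmatrix}1\\-\ii(y-z)\end{pmatrix}.
\]
With $\omega=-\ii kz$ this gives
\begin{equation}\label{squares}
(\psi_1^+)^2=\e^{\ii t}\e^{-\ii kx+\omega t},\qquad (\psi_2^+)^2=-\e^{-\ii t}(\tfrac12k^2-1-\ii\omega)\e^{-\ii kx+\omega t}.
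\end{equation}

Let $c\in\cC$. We may enlarge $K$ so that $k(K)=[k_1,k_2]$. Put
\[
f(x)=\frac1\pi\oint_\gamma c(z)\,\e^{-\ii k(z)x}\,\dd z .
\]
This function is bounded on $\R$, since the integrand may be replaced by its singular part. It is also entire, and shrinking $\gamma$ gives
\[
|f(x)|\le C_\varepsilon\exp\left(\varepsilon|x|+\max(k_1\Im x,k_2\Im x)\right)
\]
for every $\varepsilon>0$. By the Phragm\'en--Lindel\"of principle the bound holds with $\varepsilon=0$. The Paley--Wiener--Schwartz theorem then shows that $f\in\mathcal B$. If $f=0$, then $\oint_\gamma c\,k^n\,\dd z=0$ for all $n\ge0$, and Runge's theorem gives $c=0$.

Conversely, let $f\in\mathcal B$, and put
\[
c(z)=\frac1{2\ii}\left\langle\mu,\frac1{z-z(k)}\right\rangle,\qquad\text{so that}\qquad c_{x,t}(z)=\frac1{2\ii}\left\langle\mu,\frac{\e^{-\ii kx+\omega t}}{z-z(k)}\right\rangle .
\]
Insert a smooth cutoff that equals one near $\operatorname{supp}\mu$. Then $c_{x,0}(z)$ becomes the convolution of $f$ with a Schwartz function whose $L^1$ norm is locally bounded for $z$ outside $z(\operatorname{supp}\mu)$. So $c\in\cC$, and $c$ is mapped to $f$. Thus $c\mapsto f$ is a bijection from $\cC$ onto $\mathcal B$.

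Rational functions with simple poles correspond exactly to finite sums of exponentials. The expansion \eqref{seed} follows from \eqref{leading} and \eqref{squares}, and the statement about return follows from Theorem~\ref{thm:main}. If $\mu\in C_c^\infty$, then $c_{x,t}$ decays faster than every power of $|x|$. By \eqref{Vred} and Lemma~\ref{lem:loop}, so does $u-\e^{\ii t}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:bloch}}\label{a:bloch}

Let $\mathcal M$ be the set of traceless matrix polynomials $R=z^{g+1}\sigma_3+R_1z^g+\cdots$ that are Hermitian on $\R$ and satisfy $R^2=PI$. For real $z$ the operator norm of $R(z)$ is $\sqrt{P(z)}$, so $\mathcal M$ is compact. The $x$-equation in \eqref{killing} gives $(R_1)_{12}=\ii w$, and it expresses $w_x$ polynomially in the coefficients of $R_w$ and their conjugates. So \eqref{killing} is a system of autonomous polynomial differential equations whose solutions stay in $\mathcal M$. This proves the first assertion.

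Since $P$ has simple roots, $R(z)\ne0$ for all $z$. Therefore $R-y$ has rank one at every finite point of $\Gamma$, and the same is true of $z^{-g-1}(R-y)$ at $\infty^\pm$. The kernel defines a holomorphic map $\ell_R:\Gamma\to\mathbb{CP}^1$, which depends continuously on $R\in\mathcal M$. The pull-backs of the Fubini--Study form by these maps are thus uniformly bounded.

Fix $(x,t)$, and consider the function
\[
H=\log\frac{|\psi(x,t)|}{|\psi(0,0)|}-\alpha x-\beta t
\]
on $\Gamma\setminus\{\infty^\pm\}$. It does not depend on the normalization of $\psi$. Near $\infty^+$ the ratio $\psi_2/\psi_1$ is holomorphic in $1/z$ and vanishes at $\infty^+$. Integrating the first row of \eqref{lax} shows that
\[
\log\frac{\psi_1(x,t)}{\psi_1(0,0)}+\ii(zx+z^2t)
\]
is holomorphic at $\infty^+$. A similar statement holds at $\infty^-$. Hence $H$ is smooth on $\Gamma$.

Up to a fixed constant factor, $\partial\bar\partial H$ is the difference of the pull-backs of the Fubini--Study form by $\ell_{R_w(x,t)}$ and $\ell_{R_w(0,0)}$. It is therefore bounded in terms of $P$ alone. The Green's function of $\Gamma$ then bounds the oscillation of $H$. Over $\R$ we have $H=0$, because there $X_w$ and $T_w$ are skew-Hermitian and $\alpha=\beta=0$. So $|H|\le C$, which is \eqref{bloch}. \qed

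\subsection{The Jost matrix for large \texorpdfstring{$z$}{z}}\label{a:infinity}

Fix $(x,t)$, and let $|z|$ be large. On the sheet of $\infty^+$ we have $\Pi_v^\pm=\frac12(I\pm\sigma_3)+O(z^{-1})$. The spatial dichotomy of $v$ has a uniform constant, and its rate is at least $\frac12|\Im z|$. Put $\varepsilon=\sigma/10$. We estimate $J$ in three regions.

\emph{Region 1: $|\Im z|\ge|z|/3$.} Lemma~\ref{lem:ed}(i) applies at all times up to $t_0$, and it gives $|\Pi_u^\pm-\Pi_v^\pm|\le C\delta/|z|$. We can choose the unit vectors in \eqref{kappa} within $O(1/|z|)$ of a coordinate vector and within $O(\delta/|z|)$ of each other. Then
\[
\langle\sigma_3e_u,e_u\rangle-\langle\sigma_3e_v,e_v\rangle=O(\delta/|z|^2),\qquad \langle Q_ue_u,e_u\rangle-\langle Q_ve_v,e_v\rangle=O(\delta/|z|).
\]
So $\kappa$ is bounded, and \eqref{Jformula} gives $J=O(|z|)$.

\emph{Region 2: $\varepsilon/|z|\le|\Im z|\le|z|/3$.} Put $t_z=-(3/\sigma)\log|z|$. For $s\le t_z$ we have $\delta(s)=O(|z|^{-3})$, so Lemma~\ref{lem:ed}(i) applies and gives $|\Pi_u^\pm-\Pi_v^\pm|\le C|z|\delta(s)$. Thus \eqref{kappa} holds at these times with $\kappa\le C|z|^3$, and $\int_{-\infty}^{t_z}\kappa\,\delta(s)\,\dd s\le C$. By \eqref{Jformula}, $J(x,t_z;z)=O(1)$. Propagating from $t_z$ to $t$ with \eqref{inter} gives
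\[
|J(x,t;z)|\le\exp(C|z|^2\log|z|).
\]

\emph{Region 3: $|\Im z|\le\varepsilon/|z|$.} The Hermitian part of $T_u$ is $\Im(z^2)\sigma_3+\ii(\Im z)Q_u$, and its norm is at most $\sigma/4$ for large $|z|$. The same holds for $v$. Both propagators are therefore bounded by $\e^{\sigma|t-s|/4}$, and $|\beta|\le\sigma/4$ by \eqref{bloch}. Formula \eqref{JformulaB} applies and gives $J=O(|z|)$.

The two sectors $|\Im z|\le|z|/3$ have opening less than $\pi/3$. Outside a large disc, $J/z$ is bounded on their sides and is $O(\exp|z|^3)$ inside them. The Phragm\'en--Lindel\"of principle gives $J=O(|z|)$ in these sectors as well. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $v=\e^{\ii t}$, $z_n=2^{-n}\ii$ and $\omega_n=2\beta(z_n)$, so that $\omega_n\to0$. For numbers $0<|a_j|\le1$ to be chosen, put
\[
c_n=\sum_{j=1}^n\frac{a_j}{z-z_j},\qquad u_n=u_{c_n},\qquad u_0=v .
\]
Let $J^{(n)}$ be the corresponding solution of RHP~\ref{rhp}.

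The matrix $G=J^{(n)}(J^{(n-1)})^{-1}$ intertwines $u_{n-1}$ and $u_n$. It is unitary on $\R$, it equals $I$ at $\infty$, and its only singularities are simple poles at $z_n$ and $\bar z_n$. So $G(2^{-n}z)$ lies in a fixed bounded subset of a finite-dimensional space. The coefficients $G_1$ and $G_2$ are therefore $O(2^{-n})$. By \eqref{exp} the functions $u_n$ are uniformly bounded, and
\begin{equation}\label{cauchy}
\sup_{t\in\R}\|u_n(t)-u_{n-1}(t)\|\le C2^{-n},
\end{equation}
whatever the choice of the $a_j$.

We now choose $a_n$ and times $s_n\le-n$ by induction. Once $a_1,\dots,a_{n-1}$ are fixed, \eqref{Vred} and Lemma~\ref{lem:loop} give
\[
\|u_n(t)-u_{n-1}(t)\|\le C_n|a_n|\e^{\omega_nt},\qquad t\le0,
\]
and $u_n\to u_{n-1}$ in $C^\infty(\R^2)$ as $a_n\to0$. The ratio $\e^{\omega_nt}/\rho(t)$ is bounded for $t\le0$. We can therefore take $a_n\ne0$ so small that:
\begin{itemize}
\item $\|u_n(t)-u_{n-1}(t)\|\le2^{-n}\rho(t)$ for $t\le0$;
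\item $\|u_n(s_j)-u_{n-1}(s_j)\|\le2^{-n}\e^{2\omega_js_j}$ for $j<n$;
\item the $C^n$ norm of $u_n-u_{n-1}$ on $[-n,n]^2$ is at most $2^{-n}$.
\end{itemize}
The pole $z_n$ of $c_n$ does not lie in $K_{2\omega_n}$. By Theorem~\ref{thm:direct}, $u_n$ does not satisfy Assumption~\ref{ass} with $\sigma=2\omega_n$. So there is $s_n\le-n$ such that $\|u_n(s_n)-v(s_n)\|\ge2\e^{2\omega_ns_n}$. This completes the induction.

The limit $u=\lim u_n$ is a solution on $\R^2$, and $\|u(t)-v(t)\|\le\rho(t)$ for $t\le0$. By Theorem~\ref{thm:main}, each $\e^{-\ii t}u_n(t)$ converges in norm to a unimodular constant as $t\to+\infty$. By \eqref{cauchy}, so does $\e^{-\ii t}u(t)$. Finally, $\|u(s_n)-v(s_n)\|\ge\e^{2\omega_ns_n}$ for every $n$. Since $\omega_n\to0$ and $s_n\to-\infty$, the convergence at $t=-\infty$ is not exponential. Every multi-mode Akhmediev breather converges exponentially, so $u$ is neither a breather nor a plane wave. \qed

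\begin{thebibliography}{99}\small

\bibitem{AH} M. J. Ablowitz and B. M. Herbst, ``On homoclinic structure and numerically induced chaos for the nonlinear Schr\"odinger equation'', SIAM J. Appl. Math. \textbf{50}, 339--351 (1990)

\bibitem{AK} N. N. Akhmediev and V. I. Korneev, ``Modulation instability and periodic solutions of the nonlinear Schr\"odinger equation'', Theor. Math. Phys. \textbf{69}, 1089--1093 (1986)

\bibitem{BBEIM} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev, \textit{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, Berlin, 1994

\bibitem{BMil} D. Bilman and P. D. Miller, ``A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation'', Comm. Pure Appl. Math. \textbf{72}, 1722--1805 (2019)

\bibitem{BM} G. Biondini and D. Mantzavinos, ``Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability'', Comm. Pure Appl. Math. \textbf{70}, 2300--2365 (2017)

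\bibitem{Cop} W. A. Coppel, \textit{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, Berlin, 1978

\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer and X. Zhou, ``The Toda rarefaction problem'', Comm. Pure Appl. Math. \textbf{49}, 35--83 (1996)

\bibitem{EFM} N. Ercolani, M. G. Forest and D. W. McLaughlin, ``Geometry of the modulational instability III: Homoclinic orbits for the periodic sine-Gordon equation'', Phys. D \textbf{43}, 349--384 (1990)

\bibitem{FLT} B.-F. Feng, L. Ling and D. A. Takahashi, ``Multi-breather and high-order rogue waves for the nonlinear Schr\"odinger equation on the elliptic function background'', Stud. Appl. Math. \textbf{144}, 46--101 (2020)

\bibitem{GGJM} M. Girotti, T. Grava, R. Jenkins and K. D. T.-R. McLaughlin, ``Rigorous asymptotics of a KdV soliton gas'', Comm. Math. Phys. \textbf{384}, 733--784 (2021)

\bibitem{GJZZ} T. Grava, R. Jenkins, X. Zhang and Z. Zhang, ``Inverse scattering for the focusing nonlinear Schr\"odinger equation with elliptic background and full soliton gas'', arXiv:2606.08321

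\bibitem{GS} P. G. Grinevich and P. M. Santini, ``The finite gap method and the periodic NLS Cauchy problem of the anomalous waves, for a finite number of unstable modes'', arXiv:1810.09247

\bibitem{IRS} A. R. Its, A. V. Rybin and M. A. Sall', ``Exact integration of nonlinear Schr\"odinger equation'', Theor. Math. Phys. \textbf{74}, 20--32 (1988)

\bibitem{LM} Y. Li and D. W. McLaughlin, ``Morse and Melnikov functions for NLS PDEs'', Comm. Math. Phys. \textbf{162}, 175--214 (1994)

\bibitem{MS} V. B. Matveev and M. A. Salle, \textit{Darboux Transformations and Solitons}, Springer, Berlin, 1991

\bibitem{Per} D. H. Peregrine, ``Water waves, nonlinear Schr\"odinger equations and their solutions'', J. Austral. Math. Soc. Ser. B \textbf{25}, 16--43 (1983)

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, ``Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media'', Sov. Phys. JETP \textbf{34}, 62--69 (1972)

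\bibitem{Zhou} X. Zhou, ``The Riemann--Hilbert problem and inverse scattering'', SIAM J. Math. Anal. \textbf{20}, 966--986 (1989)

\end{thebibliography}
\end{document}
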